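# A Nearly Tight Bound on the Spanning Ratio of the Yao Graph with Six Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Yao graph $Y_6$ has spanning ratio at most $1/(1-2\sin(\pi/12))<2.074$. This graph joins each point of a finite planar set to a nearest point in each of six cones of angle $60^\circ$. The best previous upper bound was $5.8$. The worst-case spanning ratio is known to be at least $2$, and O'Rourke conjectured in 2010 that $2$ is also an upper bound. Our result determines the ratio to within $3.7\%$. It gives the conjectured bound for every pair of points whose direction differs by at least $15.3^\circ$ from all cone boundaries. The full conjecture remains open.

## 1 Introduction

Let $P$ be a finite set of points in the plane, and let $G$ be a graph on $P$ in which every edge $pq$ has its Euclidean length $|pq|$ as its weight. Write $\delta(p,q)$ for the length of a shortest path between $p$ and $q$ in $G$. If $\delta(p,q)\le t\,|pq|$ for all $p,q\in P$, then $G$ is called a *$t$-spanner*, and the least such $t$ is its *spanning ratio*.

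Yao graphs, due to Flinchbaugh and Jones [10] and to Yao [12], are among the oldest constructions of sparse spanners. To build the undirected graph $Y_k$, one divides the plane around each point into $k$ equal cones and joins the point to a nearest point in each cone. El Molla [9] showed that the spanning ratio is unbounded for $k<4$. Bose et al. [3] proved that it is bounded for $k=4$, and that it is at most $1/(1-2\sin(\pi/k))$ for $k\ge7$. Barba et al. [1] proved that it is bounded for $k=5$.

The formula for $k\ge 7$ becomes infinite at $k=6$, because an edge that makes an angle of almost $60^\circ$ with the direction to the destination may make almost no progress. O'Rourke [11] gave the bound $20.4$ for $Y_6$ and conjectured that $Y_6$ is a $2$-spanner. Damian and Raudonis [8] obtained $17.64$. Barba et al. [1] reduced this to $5.8$ and gave a lower bound of $2$.

Much more is known about the $\theta_6$-graph, in which distances within a cone are measured along its bisector. Its worst-case spanning ratio is exactly $2$, by results of Chew [7] and Bonichon et al. [2]. In that graph an edge certifies that a triangle is empty. In $Y_6$ it certifies that a circular sector is empty, and the curved side of one sector can reach behind the straight side of another.

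In this paper we prove that the spanning ratio of $Y_6$ is at most
$$\frac1{1-2\sin15^\circ}=2.0731\ldots$$
(Section 4). This is the value that the general formula gives for twelve cones. Table 1 compares it with the earlier bounds.

| | Lower bound | Upper bound |
|---|---|---|
| O'Rourke [11] | | $20.4$ |
| Damian and Raudonis [8] | | $17.64$ |
| Barba et al. [1] | $2$ | $5.8$ |
| This paper | | $2.074$ |

*Table 1: Bounds on the worst-case spanning ratio of $Y_6$.*

Our induction hypothesis depends on the direction of the pair, and it becomes stronger when a corner region is empty. Hypotheses of this kind were used for $\theta$-graphs by Bose et al. [6, 5]. We also use an edge of the destination in a cone adjacent to the one containing the source, as O'Rourke [11] did. Our hexagonal norm, and the method of showing that several candidate paths cannot all be long, appear in the analysis of the directed $\theta_6$-graph by Bose et al. [4]. The main new step is the treatment of vertices that lie just behind the straight side of an empty sector.

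## 2 Preliminaries

Let $e_j$ be the unit vector with argument $j\cdot60^\circ$, with indices taken modulo $6$. Let $C_j$ be the open cone between $e_j$ and $e_{j+1}$. In the construction of $Y_6$, the ray through $e_j$ is assigned to $C_j$. For $p\in P$, we write $N_j(p)$ for the nearest vertex that $p$ selects in its $j$-th cone, if there is one. Ties are broken arbitrarily.

A sufficiently small counterclockwise rotation of $P$ does not change the graph, and our bounds are continuous in the points. We may therefore assume that no two vertices determine a direction that is a multiple of $30^\circ$.

Define
$$\ell_j(z)=2\langle z,e_j\rangle,\qquad \|z\|=\max_j\ell_j(z)\le2|z|.$$
We use two facts throughout:

- If $z$ is within $60^\circ$ of $e_j$, then $|z|\le\ell_j(z)$.
- If $z$ is within $30^\circ$ of $e_j$, then $\|z\|=\ell_j(z)$.

We write points in oblique coordinates, $z=x_ze_0+y_ze_1$, so that $C_0=\{x>0,\ y>0\}$. Put $h_z=x_z+y_z$ and $t_z=\langle z,e_1\rangle=y_z+x_z/2$. Then
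$$|z|^2=t_z^2+\tfrac34x_z^2,\qquad \ell_0(z)=2x_z+y_z,\qquad \ell_1(z)=2t_z,\qquad \ell_2(z)=-\ell_5(z)=y_z-x_z .$$

It is convenient to scale path lengths. Let
$$\omega=2-4\sin15^\circ=0.9647238\ldots,\qquad d(p,q)=\omega\,\delta(p,q).$$
Our goal is to prove that $d(p,q)\le\|q-p\|$.

A *triple* $(p,q,j)$ consists of two distinct vertices and an index such that $q-p$ is within $60^\circ$ of $e_j$. Its *value* is $\ell_j(q-p)$. Using a translation and a symmetry of the six cones, we can move $p$ to the origin, $e_j$ to $e_0$, and $q$ into $C_0$. We call this the *standard position* of the triple. A triple is of one or more of the following types if the stated condition holds in standard position.

- It is **aligned** if $\arg q<30^\circ$.
- It is **overshot** if $\arg q>30^\circ$ and the $y$-coordinate of $N_0(p)$ exceeds $y_q$.
- It is **shielded** if the $x$-coordinate of $N_0(p')$ is at most $x_q$, both for $p'=p$ and for every vertex $p'$ in the parallelogram $C_0\cap(q-C_0)$.

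Finally, write $q-p=\xi e_j+\eta e'$ with $\xi,\eta>0$ and $e'\in\{e_{j-1},e_{j+1}\}$. The *corner* of $(p,q,j)$ is the open circular sector with apex $p+\xi e_j=q-\eta e'$ and radius $\eta$ that lies between the directions $e_j$ and $e'$.

## 3 Some Geometric Lemmas

We begin with a sufficient condition for a triple to be shielded.

**Lemma 1.** *A triple whose corner contains no vertex is shielded.*

*Proof.* Put $(p,q,0)$ in standard position. For $p'$ in the parallelogram, the corner of $(p',q,0)$ is contained in that of $(p,q,0)$. It therefore suffices to consider $p'=p$.

Let $o=\xi e_0$ be the apex of the corner, and suppose that $z=N_0(p)$ has $x_z>x_q$. Then $z-o\in C_0$. If $\ell_0(z)\le\ell_0(q)$, then $|oz|<\ell_0(z-o)\le\eta$. Otherwise,
$$|oz|^2=|pz|^2-\xi\,\ell_0(z-o)-\xi^2<|pq|^2-\xi\,\ell_0(q-o)-\xi^2=\eta^2 .$$
In both cases $z$ lies in the corner, a contradiction. ∎

Let $a$ be a vertex at the origin, let $v=N_0(a)$, and let $q\in C_0$ be a vertex with $y_q<y_v$. Since $|v|\le|q|$, we have $x_v<x_q$. We say that the pair $(a,q)$ has the **exit** $c$ if $c=N_2(q)$ exists and
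$$x_c<0,\qquad y_c<y_v,\qquad |qc|\le|qv| .$$
Thus the edge from $q$ to its exit leaves the cone $C_0$. For a pair with an exit, we scale so that $|q|=1$ and write
$$\arg q=60^\circ-2\varepsilon,\qquad r=|v|\le1,\qquad s=|qc|,\qquad \sigma=|q-e_1|=2\sin\varepsilon .$$
Here $0<\varepsilon<30^\circ$ and $t_q=\cos2\varepsilon$.

**Lemma 2.** *If $(a,q)$ has the exit $c$, then:*

1. *$t_q<r$ and $t_c<r$;*
2. *$s\le\sigma$ and $\ell_0(v)\le1+2(\sigma-s)$;*
3. *$\ell_0(c)>0$ and $\ell_2(c)\le1$;*
4. *if $\varepsilon\le15^\circ$, then $\ell_0(c)\ge2t_q-1+2(\sigma-s)$.*

*Proof.* (1) From $x_c<x_v<x_q$ and $|qc|\le|qv|$ we get $|t_c-t_q|<|t_v-t_q|$. We also have $t_c<t_v$, because $v-c\in C_0$. Together these imply $t_q<t_v$. The claim follows from $t_v\le r$.

(2) Let $\gamma=\arg v$, let $v^*=re_1$, and let $n$ be the unit vector in the direction of $q-v$. Since $|q|\ge|v|$, the angle of the triangle $avq$ at $v$ is at least $90^\circ-\gamma/2$. Hence $\gamma/2-90^\circ\le\arg n<0$.

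The vector $v-v^*$ has argument $\gamma/2-60^\circ\le-30^\circ$. Its angle with $n$ is therefore at most its angle with $e_0$. Using $t_q<r\le1$ for the first inequality, we obtain
$$\sigma\ \ge\ |qv^*|\ \ge\ |qv|+\langle v-v^*,n\rangle\ \ge\ s+\tfrac12\bigl(\ell_0(v)-r\bigr).$$
Both claims follow, since $r\le\ell_0(v)$ and $r\le1$.

(3) The circle of radius $\sigma$ about $q$ meets the line $x=0$ at $e_1$ and at $c_0=(2t_q-1)e_1$. It makes the angle $\varepsilon$ with that line, and $c$ lies in the smaller circular segment cut off by it. Hence
$$60^\circ<\arg(c-c_0)\le60^\circ+\varepsilon,\qquad 240^\circ-\varepsilon\le\arg(c-e_1)<240^\circ .$$
As $\varepsilon<30^\circ$, it follows that $\ell_0(c)>\ell_0(c_0)=2t_q-1>0$ and $\ell_2(c)\le\ell_2(e_1)=1$.

(4) The vector $q-c_0$ has length $\sigma$ and argument $\varepsilon-30^\circ$. Projecting onto it gives $s\ge\sigma-|cc_0|\sin\varepsilon$. For $\varepsilon\le15^\circ$ we thus have
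$$\ell_0(c-c_0)\ge2|cc_0|\cos75^\circ\ge2|cc_0|\sin\varepsilon\ge2(\sigma-s).\qquad∎$$

**Lemma 3.** *If $(a,q)$ has the exit $c$, then $(c,v,0)$ is shielded.*

*Proof.* Let $p$ be $c$ or a vertex of the parallelogram $(c+C_0)\cap(v-C_0)$. Then $y_p\ge y_c>y_q>0$. Moreover $p\notin C_0$, since otherwise $|p|<|v|$. Hence $60^\circ<\arg p<180^\circ$.

Suppose that $z=N_0(p)$ has $x_z>x_v$. Since $|pz|\le|pv|$, we have $y_p<y_z<y_v$. Thus $z\in C_0$, $\arg z<\arg v$, and $|z|\ge|v|$. Let $z^*$ be the point of the ray from $a$ through $v$ with $|z^*|=|z|$. Then $|pz|>|pz^*|\ge|pv|$, where the second inequality holds because $\langle v-p,v\rangle>0$. This is a contradiction. ∎

The last lemma contains all the numerical estimates that we need.

**Lemma 4.** *Let $q$ be the unit vector with argument $60^\circ-2\varepsilon$, and let $\sigma=2\sin\varepsilon$.*

1. *If $0\le\varepsilon\le15^\circ$, then $\omega(1+\sigma)+2-2t_q\le\ell_0(q)$.*
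2. *If $15^\circ\le\varepsilon\le30^\circ$ and $c$ is any point with $s=|qc|\le\sigma$, then*
$$\min\bigl\{\omega(1+s)+1+2(\sigma-s)-\ell_0(c),\ \ 4t_c-3x_q+\omega s\bigr\}\le\ell_0(q).$$

*Proof.* Derivatives are taken with angles in radians.

(1) The right side minus the left side equals
$$2\sqrt3\cos(2\varepsilon-30^\circ)-2-\omega(1+2\sin\varepsilon).$$
Its second derivative is at most $-12+2\omega<0$, so it is concave. It equals $1-\omega>0$ at $\varepsilon=0$. It vanishes at $\varepsilon=15^\circ$, because $\omega(1+2\sin15^\circ)=2\sqrt3-2$.

(2) Suppose that both expressions exceed $\ell_0(q)$, and put $z=c-q$. The two inequalities become
$$-\ell_0(z)>2\ell_0(q)-1-\omega-2\sigma+(2-\omega)s,\qquad 2\ell_1(z)>3(x_q-y_q)-\omega s .$$
For $i\in\{1,2,3\}$, add $i/6$ times the second to the first. The left side of the sum is
$$\bigl\langle z,\tfrac{2i}3e_1-2e_0\bigr\rangle\le\tfrac23\sqrt{i^2-3i+9}\;s .$$
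Consequently,
$$\Bigl(\tfrac23\sqrt{i^2-3i+9}-2+\bigl(1+\tfrac i6\bigr)\omega\Bigr)s>2\ell_0(q)+\tfrac i2(x_q-y_q)-1-\omega-2\sigma .$$
The coefficient of $s$ is positive, so we may replace $s$ by $\sigma$. Since $x_q-y_q=2\sin(2\varepsilon-30^\circ)$, we get $F_i(\varepsilon)<0$ for all three values of $i$, where
$$F_i(\varepsilon)=4\cos(60^\circ-2\varepsilon)+i\sin(2\varepsilon-30^\circ)-1-\omega-\kappa_i\sin\varepsilon,$$
$$\kappa_i=\tfrac43\sqrt{i^2-3i+9}+\bigl(2+\tfrac i3\bigr)\omega .$$

On $[15^\circ,30^\circ]$ we have $F_i''\le-8\sqrt3+\kappa_i/2<0$, so each $F_i$ is concave. Direct evaluation gives the following values.

| $i$ | $\kappa_i$ | interval | $F_i$ at left end | $F_i$ at right end |
|---|---|---|---|---|
| 1 | $5.77869\ldots$ | $[15^\circ,18^\circ]$ | $>0.003$ | $>0.008$ |
| 2 | $6.10026\ldots$ | $[18^\circ,24^\circ]$ | $>0.013$ | $>0.084$ |
| 3 | $6.89417\ldots$ | $[24^\circ,30^\circ]$ | $>0.070$ | $>0.088$ |

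Thus for every $\varepsilon\in[15^\circ,30^\circ]$ some $F_i(\varepsilon)$ is positive, a contradiction. ∎

## 4 Upper Bound

We prove the following statement, whose aligned case is the bound we are after.

**Theorem 5.** *If $(p,q,j)$ is overshot, aligned or shielded, then $d(p,q)\le\ell_j(q-p)$.*

The proof is by induction on the finitely many triples of these types, ordered by value. Among triples of equal value, those that are overshot or aligned come first. Every argument below refers only to earlier triples, so no separate base case is needed.

### 4.1 A Common Step of the Spanning Proof

The following lemma is used for both overshot and aligned triples.

**Lemma 6.** *Let $a$ be a vertex at the origin, let $v=N_0(a)$, and let $q\in C_0$ be a vertex with $|q|=1$ and $y_q<y_v$. Assume that Theorem 5 holds for all values less than $\ell_0(q)$. If $(a,q)$ has no exit, then $d(a,q)\le\ell_0(q)$. If it has the exit $c$, then*
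$$d(a,q)\le\omega(1+s)+1+2(\sigma-s)-\ell_0(c).\tag{1}$$

*Proof.* Since $|v|\le|q|$, we have $\langle q-v,q\rangle>0$, and so $-90^\circ<\arg(q-v)<0$. In particular,
$$d(a,v)\le|v|\le\ell_0(v)<\ell_0(q).$$

Suppose first that there is an exit $c$. By Lemma 3, the triple $(c,v,0)$ is shielded. By Lemma 2(3), its value is less than $\ell_0(q)$. The edges $av$ and $cq$ therefore give
$$d(a,q)\le\omega r+\ell_0(v-c)+\omega s,$$
and (1) follows from Lemma 2(2).

Now suppose that there is no exit. For every vertex $z$,
$$-30^\circ<\arg z<60^\circ,\quad y_z<y_v,\quad \ell_0(z)<\ell_0(q)\quad\Longrightarrow\quad d(a,z)\le\ell_0(z),\tag{2}$$
because $(a,z,0)$ is then aligned or overshot. We distinguish three cases.

**Case (a):** $\arg(q-v)>-30^\circ$. Then $(v,q,0)$ is aligned, so $d(a,q)\le\ell_0(v)+\ell_0(q-v)=\ell_0(q)$.

**Case (b):** $\arg(q-v)<-30^\circ$, and $c=N_2(q)$ exists and satisfies $|qc|\le|qv|$. Note that $d(c,q)\le\ell_0(q-c)$.

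- If $c=v$, the edges $av$ and $vq$ give the bound.
- If $y_c<y_v$, then $x_c>0$, since there is no exit. We apply (2) to $c$ and append the edge $cq$.
- If $y_c>y_v$, then $|qc|\le|qv|$ implies that the segment $qv$ is less steep than $qc$. Hence $120^\circ<\arg(v-q)<150^\circ$, and $(q,v,3)$ is overshot. Its value is $\ell_0(q-v)$, and we conclude as in Case (a).

**Case (c):** No vertex of $q+C_2$ is within distance $|qv|$ of $q$. Then $v-q\in C_1$, so $q-v=\xi e_4+\eta e_5$ with $\xi>0$ and $\eta=x_q-x_v$. Note that $\eta<|qv|$ and $\eta<x_q$.

The corner of $(v,q,4)$ has two parts. One is the triangle with vertices $q$, $q+\eta e_2$ and $q-\eta e_0$, whose interior is empty by assumption. The other is a circular segment below the chord from $q-\eta e_0$ to $q$, whose arc meets the chord at $30^\circ$.

If this segment contains a vertex $z$, then $(z,q,0)$ is aligned. Moreover, $z$ is the sum of $q-\eta e_0\in C_0$ and a vector with argument in $(-30^\circ,0)$, so (2) applies to $z$. Thus $d(a,q)\le\ell_0(z)+\ell_0(q-z)=\ell_0(q)$.

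Otherwise $(v,q,4)$ is shielded by Lemma 1. Its value is $\ell_1(v-q)$, and
$$|v|+\ell_1(v-q)\le3|v|-\ell_1(q)\le3h_q-\ell_1(q)=\ell_0(q).$$
So the induction hypothesis applies to this triple and gives the bound. ∎

### 4.2 Overshot and Shielded Triples

Let $(a,q,0)$ be in standard position, with $|q|=1$, and let $v=N_0(a)$.

Suppose that the triple is overshot, so that $\varepsilon<15^\circ$. By Lemma 6, we may assume that there is an exit. Then (1), Lemma 2(4) and Lemma 4(1) give
$$d(a,q)\le\omega(1+\sigma)+2-2t_q\le\ell_0(q).$$

Suppose next that the triple is shielded, but neither overshot nor aligned. Then $x_v\le x_q$ and $y_v\le y_q$. If $v=q$, the edge $aq$ suffices. Otherwise $v$ lies in the parallelogram $C_0\cap(q-C_0)$, so $(v,q,0)$ is shielded and has a smaller value. Hence $d(a,q)\le\ell_0(v)+\ell_0(q-v)=\ell_0(q)$.

### 4.3 Aligned Triples

Let $(a,b,0)$ be an aligned triple in standard position, with $|b|=1$. Then
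$$0<y_b<x_b,\qquad x_b+y_b>1,\qquad \ell_0(b)>1+y_b .$$
Suppose, for a contradiction, that $d(a,b)>\ell_0(b)$. We show that $(a,b)$ has an exit $c$, and construct a second path from $a$ to $c$ that we can compare with the path in (1).

**Step 1: Both ends have an exit.** Let $v=N_0(a)$. Clearly $v\ne b$.

If $b-v\in C_0$, then $(v,b,j)$ is aligned for some $j\in\{0,1\}$, and $d(a,b)\le\ell_j(v)+\ell_j(b-v)\le\ell_0(b)$. If $x_v>x_b$, then $(a,b,1)$ is overshot and has value $\ell_1(b)<\ell_0(b)$. Both cases contradict our assumption.

Hence $y_v>y_b$, and by Lemma 6 the pair $(a,b)$ has an exit $c$. We use the notation of Lemma 2 with $q=b$. Since $x_c<0<\ell_0(c)$, we have
$$0<h_c<t_c<r\le1 .$$

The half-turn $z\mapsto b-z$ exchanges $a$ and $b$ and preserves our assumptions. Applying the same argument and Lemma 2(1) after the half-turn gives two further facts:

- The vertex $N_3(b)$ is at distance more than $t_b$ from $b$.
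- The vertex $N_5(a)$ exists and has $x$-coordinate greater than $x_b$.

**Step 2: Paths behind the line $x=0$.** Define
$$Z^+=\{z\in P: x_z<0,\ y_z>y_b\},\qquad Z^-=\{z\in P: x_z>x_b,\ y_z<0\}.$$
Put $\mu(z)=\ell_2(z)-y_b$ for $z\in Z^+$, and $\mu(z)=\ell_5(z)-x_b$ for $z\in Z^-$. The function $\mu$ is positive. The half-turn exchanges the two sets and preserves $\mu$.

**Claim 1.** *Every vertex $z$ with $-30^\circ<\arg z<0$ belongs to $Z^-$.*

*Proof.* We have $|z|\ge|N_5(a)|>\frac{\sqrt3}2x_b$. Therefore
$$h_z=\tfrac2{\sqrt3}|z|\cos(30^\circ-\arg z)>x_b/2 .$$
If $x_z<x_b$, then $z\in b+C_3$ and $|bz|\le h_b-h_z<t_b$. This contradicts the bound on the distance from $b$ to $N_3(b)$. ∎

**Claim 2.** *Let $p$ and $m$ be vertices with*
$$x_p<x_m\le0,\qquad 0\le t_m<t_p\le t_c,\qquad \ell_2(p-m)<\ell_0(b).$$
*Assume that no vertex $z$ satisfies both $x_m<x_z<0$ and $t_m<t_z<t_p$. Then $d(p,m)\le\ell_2(p-m)$, or some $z\in Z^-$ has $\mu(z)<h_p-2y_m-x_b$.*

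*Proof.* We have $60^\circ<\arg(p-m)<150^\circ$. The triple $(p,m,5)$ has value $\ell_2(p-m)$. If it is aligned or its corner is empty, the first alternative holds by induction.

Otherwise $\arg(p-m)<90^\circ$, and the corner contains a vertex $z$. The corner has radius $\eta=h_p-h_m<t_p-t_m$ and apex $m+\eta e_1$, and it lies between the directions $e_4$ and $e_5$. It follows that
$$x_z>x_m,\qquad t_m<t_z<t_p,\qquad |mz|\le\eta,\qquad \ell_5(z)<\ell_5(m)+\eta .$$
The assumption of the claim and general position give $x_z>0$. Hence $|z-t_me_1|\le|mz|$, and so $|z|\le t_m+\eta<t_c<r$.

Since $|N_0(a)|=r$, we have $z\notin C_0$. As $x_z$ and $t_z$ are positive, this means that $-30^\circ<\arg z<0$. By Claim 1, $z\in Z^-$, and
$$\mu(z)<\ell_5(m)+h_p-h_m-x_b=h_p-2y_m-x_b.\qquad∎$$

Apply Claim 2 with $p=c$ and $m=a$, which is allowed because $\ell_2(c)\le1$. The first alternative would give
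$$d(a,b)\le1+\sigma=|e_1|+|b-e_1|\le\ell_0(b),$$
since $b-e_1$ has argument $-30^\circ-\varepsilon>-60^\circ$. So some $z\in Z^-$ has $\mu(z)<h_c-x_b$.

Choose $w\in Z^+\cup Z^-$ with $\mu(w)$ minimal. Everything proved so far also holds after the half-turn, so we may assume that $w\in Z^+$. Writing $\mu_0=\mu(w)$, we have
$$\mu_0<h_c-x_b<1-x_b<y_b.\tag{3}$$
The definition of $\mu$ gives $-\mu_0<x_w<0$ and $y_b<y_w<y_b+\mu_0$. Consequently,
$$t_w>y_b/2,\qquad h_w<t_w<y_b+\mu_0<x_b+\mu_0<t_c.\tag{4}$$

**Step 3: A path from $a$ to $c$ through $w$.** Among the vertices with $x<0$ and $t_w\le t\le t_c$, let $m$ have the largest $x$-coordinate. Both $w$ and $c$ are candidates. We connect $a$, $w$, $m$ and $c$ in this order.

*From $a$ to $w$.* Apply Claim 2 to the vertices $w$ and $a$, noting that $\ell_2(w)=y_b+\mu_0<1$. By (4), the second alternative would give $\mu(z)<h_w-x_b<\mu_0$, contrary to the choice of $w$. Thus $d(a,w)\le\ell_2(w)$.

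*From $w$ to $m$.* We show that $d(w,m)\le\ell_0(m-w)$. We may assume that $m\ne w$, so that $-30^\circ<\arg(m-w)<60^\circ$. By (3) and (4),
$$\ell_0(m-w)=t_m-t_w+\tfrac32(x_m-x_w)<1+y_b<\ell_0(b).$$
If $(w,m,0)$ is aligned, we are done. Otherwise its corner has radius $\eta=y_m-y_w$ and apex $o=m-\eta e_1$, where $t_o>t_w$.

Suppose that this corner contains a vertex $z$. Then $x_z>x_m$, $y_z>0$ and $t_w<t_z<t_m$. The choice of $m$ forces $x_z>0$, so $z\in C_0$. But
$$|z|\le t_o+|z-t_oe_1|\le t_o+|oz|<t_o+\eta=t_m<r,$$
which is impossible. So the corner is empty, the triple is shielded, and the bound follows by induction.

*From $m$ to $c$.* We may assume that $m\ne c$. Apply Claim 2 to the vertices $c$ and $m$, noting that $\ell_2(c-m)<\ell_2(c)\le1$. Since $y_m>t_m\ge t_w>y_b/2$, the second alternative would give $\mu(z)<1-y_b-x_b<0$. Thus $d(m,c)\le\ell_2(c-m)$.

Adding the three bounds and using (3), we find
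$$d(a,c)\le\ell_2(c)+3(x_m-x_w)<\ell_2(c)+3(h_c-x_b)=4t_c-3x_b .$$
With the edge $cb$, this gives
$$d(a,b)\le4t_c-3x_b+\omega s.\tag{5}$$

**Step 4: Comparing the two paths.** Since the triple is aligned, $15^\circ<\varepsilon<30^\circ$. By Lemma 2(2), $s\le\sigma$. Lemma 4(2) now shows that one of the bounds (1) and (5) is at most $\ell_0(b)$. This contradiction completes the proof of Theorem 5. ∎

### 4.4 The Spanning Ratio

Every pair of distinct vertices forms an aligned triple with the index of the nearest direction $e_j$. Theorem 5 therefore yields our main result.

**Corollary 7.** *Let $P$ be any finite set of points in the plane, and let $p,q\in P$ be distinct. Let $\alpha\in[0,30^\circ]$ be the smallest angle between $pq$ and a cone boundary. Then the graph $Y_6$ on $P$ satisfies*
$$\delta(p,q)\le\frac{\cos\alpha}{1-2\sin15^\circ}\,|pq| .$$
*In particular, $Y_6$ is a $2.074$-spanner, and $\delta(p,q)\le2|pq|$ whenever $\alpha\ge15.3^\circ$.*

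## 5 Lower Bound

The lower bound of $2$ is due to Barba et al. [1]. For completeness, we give a four-point example.

Place $a$ at the origin and $b\in C_0$ close to $e_0$. Place $v\in C_0$ close to $e_1$ with $|v|<|b|$, and let $u=b-v$. Then $N_0(a)=v$ and $N_3(b)=u$, so $ab$ is not an edge. Every path from $a$ to $b$ visits $u$ or $v$, and so has length at least $|av|+|vb|$. This can be made arbitrarily close to $2|ab|$.

## 6 Conclusion

The worst-case spanning ratio of $Y_6$ lies between $2$ and $1/(1-2\sin15^\circ)<2.074$. We have not closed the remaining gap, so O'Rourke's conjecture is still open.

The constant comes from Lemma 4(1) at $\varepsilon=15^\circ$. There the destination lies on the bisector of a cone, the first edge runs along a side of that cone, and the path has to double back to reach the exit. Improving the constant by this method requires a better path in that configuration, together with a corresponding improvement of Lemma 4(2).

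Our paths also traverse edges against the direction in which they were selected. It would be interesting to know whether a local routing algorithm can find paths of comparable length.
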